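\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,algorithm,algorithmic,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[1]{\langle#1\rangle}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\prox}{prox}
\newcommand{\apeg}{\texttt{APEG}}
\newcommand{\meg}{\texttt{MEG}}
\newcommand{\red}{\texttt{Reduce}}

\title{\apeg: an audited proximal extragradient method with optimal complexity for nonconvex minimax problems with unknown parameters}
\author{Claude}
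\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $\min_x\max_y g(x)+f(x,y)-h(y)$ for closed convex $g,h$ and an $L$-smooth $f$ that is $\rho$-weakly convex in $x$ and $\mu$-strongly concave in $y$. We give a first-order method, \apeg, that finds an $\epsilon$-stationary point with $\cO(L\sqrt{\rho/\mu}\,B_0\epsilon^{-2})$ oracle calls plus terms of lower order in $1/\epsilon$, where $B_0$ is the initial primal gap. The method is given none of $L,\mu,\rho,B_0$, and both domains may be unbounded. Since $\rho\le L$, the leading term is at most $\cO(\sqrt\kappa LB_0\epsilon^{-2})$ with $\kappa=L/\mu$. This replaces the factor $\kappa^4$ in the guarantee for \texttt{AGDA+} by $\sqrt\kappa$. For $\rho\ll L$ it is also below the $\sqrt\kappa LB_0\epsilon^{-2}$ rate of methods tuned to $L$ and $\mu$. We prove a matching lower bound for primal stationarity. The upper bound extends to concave inner problems that satisfy an error bound.
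\end{abstract}

\section{Introduction}
The fastest first-order methods for minimax problems choose their step sizes, momentum and regularization from the curvature constants of the objective. In applications such as distributionally robust learning, these constants are rarely available. Methods that estimate them during the run exist, but in the nonconvex case their guarantees are much weaker than those of tuned methods. We show that this loss can be avoided for the problem
\begin{equation}\label{eq:P}
\min_{x\in\mathcal X}\max_{y\in\mathcal Y}\ \cL(x,y)\triangleq g(x)+f(x,y)-h(y),
\end{equation}
posed over finite-dimensional Euclidean spaces. Our main interest is the nonconvex--strongly concave (NCSC) case. An \emph{oracle call} is one evaluation of $\cL$, of $\nabla f$, or of a proximal map of $g$ or $h$.

\paragraph{Preliminaries: assumptions and definitions.}
Let $\Phi(x)\triangleq\sup_y\{f(x,y)-h(y)\}$, $F\triangleq g+\Phi$ and $F^*\triangleq\inf F$. We fix a starting point $w_0=(x_0,y_0)\in\dom g\times\dom h$ and tolerances $0<\epsilon_y\le\epsilon$.

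\begin{assumption}\label{a:smooth}
The functions $g,h$ are proper, closed and convex. The function $f$ is differentiable near $\dom g\times\dom h$. On that product, $\nabla f$ is $L$-Lipschitz, $f$ is concave in $y$, and $f+\frac\rho2\norm x^2$ is convex in $x$ for some $\rho\in[0,L]$.
\end{assumption}

\begin{assumption}\label{a:gap}
$B_0\triangleq F(x_0)-F^*$ is finite.
\end{assumption}

\begin{assumption}\label{a:dual}
There is $\mu\in(0,L]$ such that, with $\kappa\triangleq L/\mu$ and $\varsigma\triangleq\min\{\epsilon_y,\epsilon/(24\sqrt\kappa)\}$,
\begin{equation}\label{eq:EB}
F(x)-\cL(x,y)\le\frac{\max\{\norm b,\varsigma\}^2}{2\mu}
\end{equation}
for all $(x,y)\in\dom g\times\dom h$ and all $b\in-\nabla_yf(x,y)+\partial h(y)$.
\end{assumption}

The value $\rho=L$ is always admissible. If $f(x,\cdot)$ is $\mu$-strongly concave, then \eqref{eq:EB} holds even with $\varsigma=0$. Our assumptions therefore follow from those of Zhang, Xu and Aybat~\cite{agda}, who also require $\dom h$ to have finite diameter $\mathcal D_y$.

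\begin{defn}\label{d:state}
Write $w=(x,y)$ and $\varphi(w)\triangleq g(x)+h(y)$. A \emph{state} is a pair $S=(w,c)$ with $c\in\partial\varphi(w)$. For $K=g+\tilde f-h$ with $\tilde f$ smooth, let $T_K\triangleq(\nabla_x\tilde f,-\nabla_y\tilde f)$. The \emph{$K$-residual} of $S$ is $e=(a,b)\triangleq T_K(w)+c$. A state is \emph{$(\epsilon,\epsilon_y)$-stationary} if its $\cL$-residual satisfies $\norm a\le\epsilon$ and $\norm b\le\epsilon_y$.
\end{defn}

\begin{defn}[\cite{agda}]
In the NCSC case, $x$ is $\epsilon$-stationary in metric \textbf{(M1)} if $\norm{x-\prox_{\tau g}(x-\tau\nabla\Phi(x))}\le\tau\epsilon$ for some $\tau>0$. A pair $(x,y)$ is $\epsilon$-stationary in metric \textbf{(M2)} if, for some $\tau,\sigma>0$,
\[
\tau^{-2}\norm{x-\prox_{\tau g}(x-\tau\nabla_xf(x,y))}^2+\sigma^{-2}\norm{y-\prox_{\sigma h}(y+\sigma\nabla_yf(x,y))}^2\le\epsilon^2 .
\]
\end{defn}

\paragraph{Related work.}
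For known $L$ and $\mu$, accelerated proximal point methods need $\tilde\cO(\sqrt\kappa LB_0\epsilon^{-2})$ calls~\cite{lin,zhang21}. Matching lower bounds appear in~\cite{li21,zhang21}, and for randomized algorithms in~\cite{wu}. Zhang, Xu and So~\cite{zxs} remove the logarithms from the leading term with a single-loop method, for indicator functions $g,h$ and a compact dual domain. They also prove a matching lower bound for the primal--dual residual among projected zero-respecting methods. Their algorithm uses $L$ and $\mu$, and its warm-up uses bounds on $\mathcal D_y$ and $B_0$. None of these rates distinguishes $\rho$ from $L$.

For unknown parameters, \texttt{NeAda}~\cite{neada} and \texttt{TiAda}~\cite{tiada} use AdaGrad-type steps, while~\cite{sgdab,ma,pfagp,agda} add a line search to gradient descent ascent. In particular, \texttt{AGDA+}~\cite{agda} treats~\eqref{eq:P} with a nonmonotone search. These methods have the right dependence on $\epsilon$ but, to our knowledge, none attains $\sqrt\kappa$; see Table~\ref{tab}.

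The closest parameter-free work is by Ke, Mei and Zhang~\cite{kmz}. They treat composite strongly convex--strongly concave (SCSC) problems, and they obtain $\cO(\epsilon^{-5/2})$ for nonconvex--concave problems with a bounded dual domain. The latter bound does not exploit strong concavity.

\begin{table}[t]
\centering\small
\begin{tabular}{lccl}
\toprule
Work & Agnostic to & General $g,h$ & Leading term\\
\midrule
\cite{lin,wu,zhang21} & -- & no & $\tilde\cO(\sqrt\kappa LB_0\epsilon^{-2})$\\
\texttt{MC-EGM}~\cite{zxs} & -- & no & $\cO(\sqrt\kappa LB_0\epsilon^{-2})$\\
\midrule
\texttt{NeAda}~\cite{neada} & $L,\mu$ & no & $\tilde\cO(L^4\kappa^5\epsilon^{-2})$\\
\texttt{TiAda}~\cite{tiada} & $L,\mu$ & no & $\cO(\kappa^{10}\epsilon^{-2})$\\
\texttt{SGDA-B}~\cite{sgdab} & $L$ & yes & $\tilde\cO(L\kappa^2(B_0+L\mathcal D_y^2)\epsilon^{-2})$\\
\texttt{AGDA+}~\cite{agda} & $L,\mu$ & yes & $\tilde\cO(\bar L\bar\kappa^4(B_0+\bar L\mathcal D_y^2)\epsilon^{-2})$\\
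\cite{kmz} (concave in $y$) & $L,\mathcal D_y$ & yes & $\cO(\epsilon^{-5/2})$\\
\midrule
\apeg{} (Theorem~\ref{t:main}) & $L,\mu,\rho$ & yes & $\cO(L\sqrt{\rho/\mu}\,B_0\epsilon^{-2})$\\
Lower bound in (M1) (Theorem~\ref{t:lower}) & & & $\Omega(L\sqrt{\rho/\mu}\,B_0\epsilon^{-2})$\\
\bottomrule
\end{tabular}
\caption{Oracle complexities. The four rows from \texttt{NeAda} to \texttt{AGDA+} are as reported in~\cite{agda}. The constants $\bar L\ge L$ and $\bar\kappa\ge\kappa$ depend on the initial estimates.}\label{tab}
\end{table}

\section{Goal and contributions}
Our goal is a method for~\eqref{eq:P} that, without knowing $L,\mu,\rho$, is as fast in the leading order as any deterministic method that knows them.

\paragraph{Our contributions.}
\begin{enumerate}[label=\roman*.,nosep]
\item \apeg{} finds a stationary point in both metrics at leading cost $\cO(L\sqrt{\rho/\mu}\,B_0\epsilon^{-2})$. This term contains no logarithm, no diameter and no initial estimate. It improves the bound of~\cite{agda} by a factor of at least $\kappa^{7/2}$, and the bound of~\cite{zxs} by a factor $\sqrt{L/\rho}$.
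\item We show that this term is optimal in (M1), jointly in $L,\rho,\mu,B_0$ and $\epsilon$.
\item The method keeps two features of \texttt{AGDA+}: its step sizes are nonmonotone, and each backtracking trial costs $\cO(1)$ gradients.
\item The same method adapts to a dual error bound with unknown exponent $q\in[1,2]$, at cost $\cO(\epsilon^{-1-2/q})$.
\end{enumerate}

\medskip
Several ingredients come from earlier work. The SCSC rate $L/\sqrt{\alpha\beta}$, for moduli $\alpha$ and $\beta$, is due to Kovalev and Gasnikov~\cite{kg}. Our inner loop is a composite, variable-step version of extragradient with dual momentum~\cite{zx,zxs}. Its residual inequality follows the last-iterate arguments of~\cite{cai,td}. The passage from gaps to residuals is recursive regularization~\cite{az,loz}, which~\cite{kmz} applied to saddle problems. Doubling a proximal weight after a failed test, and charging inner work to outer descent, also appear in~\cite{kmz}. Paying for high accuracy only in a final subproblem appears in~\cite{wu}.

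The factor $\sqrt\rho$ is familiar from minimization~\cite{cdhs18}. When all parameters are known, a proximal point loop around~\cite{kg} gives our leading term up to logarithms. Our lower bound is a bilinear lift of a construction in~\cite{cdhs21}. The new part is the outer scheme, which identifies the estimate that is wrong and audits the apparent progress without a bound on the dual domain.

\paragraph{Notation.}
Norms are Euclidean, and $v_x,v_y$ are the blocks of $v\in\mathcal X\times\mathcal Y$. The points of states $S,S^+,S_j$ are written $(x,y)$, $(x^+,y^+)$, $(x_j,y_j)$. From here on, constants in $\cO(\cdot)$ are absolute unless we say otherwise.

\section{The \apeg{} method}
All iterates after the first are produced by the routine \meg{} in Algorithm~\ref{alg:meg}. Its step size $\eta$ is a global variable that carries over from one call to the next.

\begin{algorithm}[h]
\caption{$\meg(K,\alpha,\beta,S)$, for $\alpha\ge\beta>0$ and $S=(w,c)$}\label{alg:meg}
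\begin{algorithmic}[1]
\STATE $\lambda\gets\alpha/3$,\quad $\gamma\gets\sqrt{\alpha\beta}/3$,\quad $p\gets0\in\mathcal Y$
\REPEAT
\STATE $\eta\gets\min\{2\eta,1/(20\lambda)\}$,\quad $\bar p\gets(0,p)$
\STATE $w'\gets\prox_{\eta\varphi}\big(w-\eta(T_K(w)-\bar p)\big)$,\quad $w^+\gets\prox_{\eta\varphi}\big(w-\eta(T_K(w')-\bar p)\big)$
\STATE \textbf{if} $2\eta\norm{T_K(w^+)-T_K(w')}>\norm{w^+-w'}$, halve $\eta$ and go back to line 4
\STATE $t\gets(w-w^+)/\eta$,\quad $c^+\gets t+\bar p-T_K(w')$,\quad $(a^+,b^+)\gets T_K(w^+)+c^+$
\STATE $p\gets p-\eta(\lambda b^+-\gamma t_y)$,\quad $(w,c)\gets(w^+,c^+)$
\UNTIL{the accepted step sizes of this call sum to at least $900/\sqrt{\alpha\beta}$}
\STATE \textbf{return} $(w,c)$
\end{algorithmic}
\end{algorithm}

The routine $\red(K,\alpha,\beta,S)$ calls \meg{} with increasing regularization. If $\alpha\ge\beta$, put $K_0=K$, $S_0=S$, $\beta_j=4^j\beta$ and $J=\lfloor\log_4(\alpha/\beta)\rfloor$. For $j=0,\dots,J$ compute
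\begin{equation}\label{eq:reduce}
S_{j+1}=\meg(K_j,\alpha,\beta_j,S_j),\qquad K_{j+1}(x,y)=K_j(x,y)-\tfrac32\beta_j\norm{y-y_{j+1}}^2,
\end{equation}
and return $S_{J+1}$. If $\alpha<\beta$, do the same for $-K$, with the two blocks and the two moduli exchanged.

\apeg{} is stated in Algorithm~\ref{alg:apeg}. It keeps a proximal center $z$, an estimate $r$ of $\rho$, an estimate $\nu$ of $\mu$, and a tentative upper bound $U$ on $F(z)$. For a state with $\cL$-residual $(a,b)$, set
\begin{equation}\label{eq:R}
\tilde a\triangleq a+2r(x-z),\qquad R(S)^2\triangleq9\norm{\tilde a}^2/r+\norm b^2/\nu .
\end{equation}
The iterations of the three loops, from the outside in, are called \emph{levels}, \emph{trials} and \emph{passes}. Three commands leave the innermost loop:
\begin{itemize}[nosep]
\item \textbf{abort} starts the next level;
\item \textbf{reject} doubles $r$ and starts the next trial;
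\item \textbf{accept} halves $r$ if the current level has had no rejection yet, and starts the next trial.
\end{itemize}

\begin{algorithm}[h]
\caption{\apeg}\label{alg:apeg}
\begin{algorithmic}[1]
\STATE \textbf{Input:} $w_0$, tolerances $\epsilon\ge\epsilon_y>0$, scale $\ell>0$
\STATE $\eta\gets1/\ell$,\quad $\bar w\gets\prox_{\varphi/\ell}(w_0-T_\cL(w_0)/\ell)$,\quad $\bar S\gets\big(\bar w,\ \ell(w_0-\bar w)-T_\cL(w_0)\big)$
\FOR{$\nu=\ell,\ \ell/4,\ \ell/16,\dots$}
\STATE $z\gets x_0$,\quad $Z\gets\bar S$,\quad $U\gets+\infty$,\quad $r\gets\ell$,\quad $W\gets0$,\quad $W'\gets0$
\LOOP
\STATE $S\gets Z$,\quad $\delta\gets\max\{R(S),\epsilon/\sqrt r\}$
\LOOP
\STATE $W\gets W+1/\sqrt{r\nu}$
\IF{$W\ge2W'$}
\STATE $W'\gets W$;\quad \textbf{if} $U<\infty$ and $\cL(z,\texttt{Audit}(Z,W))>U$, \textbf{abort}\hfill(D1)
\ENDIF
\STATE $S^+\gets\red(K,r,\nu,S)$ for $K(x',y')=\cL(x',y')+r\norm{x'-z}^2-\frac\nu2\norm{y'-y}^2$
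\STATE \textbf{if} $\cL(x,y^+)>\cL(x,y)+\delta^2/16$, \textbf{abort}\hfill(D2)
\STATE \textbf{if} $R(S^+)^2+\frac r2\norm{x^+-x}^2>\delta^2/4$, \textbf{reject}\hfill(P1)
\STATE $S\gets S^+$,\quad $\delta\gets\delta/2$,\quad $P\gets r\norm{x-z}^2$
\IF{$\sqrt P+2\delta\le\epsilon/(2\sqrt r)$}
\STATE \textbf{if} $\sqrt\nu\,\delta\le\epsilon_y$, \textbf{return} $S$
\ELSIF{$\delta^2\le P$}
\STATE \textbf{if} $\cL(z,y)>U$, \textbf{abort}\hfill(D3)
\STATE \textbf{if} $\cL(x,y)+P/16>\cL(z,y)-P$, \textbf{reject}\hfill(P2)
\STATE $z\gets x$,\quad $Z\gets S$,\quad $U\gets\cL(x,y)+P/16$,\quad \textbf{accept}
\ENDIF
\ENDLOOP
\ENDLOOP
\ENDFOR
\end{algorithmic}
\end{algorithm}

It remains to define $\texttt{Audit}(Z,W)$. When $U<\infty$, the point of $Z$ has the form $(z,v)$. The audit freezes $x=z$ and runs \meg{} in the variable $y$ alone, starting from the $y$-blocks of $Z$, on
\begin{equation}\label{eq:audit}
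Q(y)\triangleq\cL(z,y)-\tfrac\beta2\norm{y-v}^2,\qquad\text{with }\alpha=\ell,\quad\beta=1/(\ell W^2).
\end{equation}
It returns the final $y$. Here $\beta\le\alpha$, because $W\ge1/\sqrt{\ell\nu}\ge1/\ell$.

Our first result says that the step-size search is well defined and cheap.

\begin{theorem}\label{t:search}
Suppose Assumption~\ref{a:smooth} holds and $\ell\le L$. Then $\eta\ge1/(28L)$ throughout a run of \apeg, and every call of \meg{} or \red{} with moduli $\alpha,\beta$ ends after $\cO(L/\sqrt{\alpha\beta})$ accepted steps. The first $n$ accepted steps of the run execute line~4 of \meg{} at most $2n+\log_2(28L/\ell)$ times, and each execution needs two new gradients.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:search}.
\end{proof}

\subsection{Motivation for \apeg{} and challenges}
Suppose $r\ge\rho$ and $\nu\le\mu$. A proximal step of constant relative accuracy then costs about $L/\sqrt{r\nu}$ and lowers $F$ by about $\epsilon^2/r$ or more, which suggests the target rate. Two difficulties arise when $r$ and $\nu$ are only guesses.

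First, a failed step does not say which guess is wrong. Changing both can lose a polynomial factor, and a grid search over both loses logarithms. Our tests separate the causes. Tests (D1)--(D3) can fire only if $\nu>\mu/8$. Tests (P1)--(P2) can fire only if $r<\rho$, \emph{whatever the value of $\nu$}.

Second, if $\nu$ is too large, a decrease of $U$ need not be real progress. The function $\cL$ need not be bounded below, and $F(x)-\cL(x,y)$ may grow along dual directions in which the iterates hardly move. The analysis in~\cite{agda} controls this difference through $\mathcal D_y$. We use the audit instead. Each time the work in a level doubles, a comparable amount is spent trying to refute the claim $F(z)\le U$. Once that amount reaches order $L/\sqrt{\ell\mu}$, a claim that survives is nearly true. The audits increase the total cost by only a constant factor.

\subsection{Convergence guarantees for \apeg}
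Define
\[
d_0\triangleq\norm{\bar w-w_0},\qquad \Lambda\triangleq\log_2\frac{2\kappa\,(\epsilon+\sqrt{LB_0}+Ld_0)}{\epsilon_y}\ \ge1 .
\]

\begin{theorem}\label{t:main}
Suppose Assumptions~\ref{a:smooth}--\ref{a:dual} hold and $\mu\le\ell\le L$. Then \apeg{} returns an $(\epsilon,\epsilon_y)$-stationary state after
\begin{equation}\label{eq:main}
\cO\left(L\sqrt{\frac\rho\mu}\,\frac{B_0}{\epsilon^2}+\frac L{\sqrt\mu}\Big(\frac{\sqrt{B_0}}\epsilon+\frac1{\sqrt\ell}\Big)\Lambda\right)
\end{equation}
oracle calls. It evaluates $\cL$ and $\nabla f$ only on $\dom g\times\dom h$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:main}.
\end{proof}

\begin{remark}\label{r:ell}
In the NCSC case the condition on $\ell$ requires no prior knowledge. For any $y'\in\dom h\setminus\{y_0\}$, the secant $\ell=\norm{\nabla_yf(x_0,y')-\nabla_yf(x_0,y_0)}/\norm{y'-y_0}$ lies in $[\mu,L]$. An arbitrary $\ell>0$ is also allowed, with $L$ and $\mu$ replaced by $\max\{L,\ell\}$ and $\min\{\mu,\ell\}$.
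\end{remark}

\begin{corollary}\label{c:sc}
Suppose Assumptions~\ref{a:smooth} and~\ref{a:gap} hold, $f(x,\cdot)$ is $\mu$-strongly concave, and $\ell\in[\mu,L]$. The output of \apeg{} is $\sqrt2\epsilon$-stationary in \textup{(M2)} and $(\epsilon+\kappa\epsilon_y)$-stationary in \textup{(M1)}, for all $\tau,\sigma>0$. Its cost is bounded by~\eqref{eq:main}, and hence by $\cO(\sqrt\kappa LB_0\epsilon^{-2}+\kappa\Lambda^2)$.
\end{corollary}
\begin{proof}
Let $(w,c)$ be the output and $(a,b)$ its $\cL$-residual. We have $x=\prox_{\tau g}(x+\tau c_x)$ and $y=\prox_{\sigma h}(y+\sigma c_y)$. Proximal maps are nonexpansive, so the left side in (M2) is at most $\norm a^2+\norm b^2$.

Let $y^*(x)$ maximize $\cL(x,\cdot)$. Then $\nabla\Phi(x)=\nabla_xf(x,y^*(x))$ and $\norm{y-y^*(x)}\le\norm b/\mu$. Thus $\norm{\nabla\Phi(x)+c_x}\le\norm a+\kappa\norm b$, and nonexpansiveness gives (M1). The last bound follows from $\rho\le L$, $\ell\ge\mu$ and $2\Lambda\sqrt{LB_0}/\epsilon\le LB_0/\epsilon^2+\Lambda^2$.
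\end{proof}

The tolerance $\epsilon_y$ enters~\eqref{eq:main} only through $\Lambda$. The choice $\epsilon_y=\epsilon^2$ uses no problem data and gives $2\epsilon$-stationarity in (M1) for every $\epsilon\le1/\kappa$, at the same leading cost.

\begin{corollary}\label{c:holder}
Suppose Assumptions~\ref{a:smooth} and~\ref{a:gap} hold and $\ell\le L$. Replace the right side of~\eqref{eq:EB} by $M\norm b^q$, for some unknown $M>0$ and $q\in[1,2]$. For fixed problem data and $\epsilon_y=\epsilon\to0$, \apeg{} returns an $(\epsilon,\epsilon)$-stationary state after $\cO(\epsilon^{-1-2/q})$ calls.
\end{corollary}
\begin{proof}
Put $s=\min\{\epsilon,(\epsilon^2/(1152LM))^{1/q}\}$ and $\mu=\min\{\ell,s^{2-q}/(2M)\}$. If $\norm b\ge s$, then $M\norm b^q\le\norm b^2/(2\mu)$. Otherwise
\[
M\norm b^q\le Ms^q\le\min\{\epsilon^2/(2\mu),\ \epsilon^2/(1152L)\}=\varsigma^2/(2\mu).
\]
So Assumption~\ref{a:dual} holds with $\mu^{-1/2}=\cO(\epsilon^{1-2/q})$, and Theorem~\ref{t:main} applies.
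\end{proof}

For $q>4/3$ this is below the $\epsilon^{-5/2}$ rate for merely concave problems~\cite{kmz,zxs}. For $q<4/3$ and a bounded dual domain, that rate is better. For $q=2$, concavity is needed to obtain $\sqrt\kappa$: under a dual Polyak--\L ojasiewicz inequality alone, deterministic methods need $\Omega(\kappa LB_0\epsilon^{-2})$ calls~\cite{pl}.

The next result shows that the leading term of~\eqref{eq:main} cannot be improved. An output point is counted as a query.

\begin{theorem}\label{t:lower}
Let $\rho,\mu\in(0,L/2]$, $B>0$ and $0<\epsilon^2\le10^{-6}\rho B$. For every deterministic algorithm that queries $(f,\nabla f)$, there is an instance with the following properties. It has $g=h=0$ and $w_0=0$, satisfies Assumption~\ref{a:smooth}, is $\mu$-strongly concave in $y$, and has $B_0\le B$ and $\norm{\nabla f(0)}\le\sqrt{LB}$. On it, the algorithm makes at least $10^{-6}L\sqrt{\rho/\mu}\,B\epsilon^{-2}$ queries before it queries a point with $\norm{\nabla\Phi(x)}\le\epsilon$.
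\end{theorem}
\begin{proof}
See Appendix~\ref{app:lower}.
\end{proof}

\subsection{Overview of the proof and some remarks}
Appendix~\ref{app:inner} shows that \red{} shrinks a weighted residual by a fixed factor. Appendix~\ref{app:search} shows that rejections occur only when $r<\rho$. Appendix~\ref{app:main} shows that aborts occur only when $\nu>\mu/8$, and then bounds the work in a level.

Let $P_1,P_2,\dots$ be the values of $P$ at the acceptances in one level. A sufficiently long audit that does not abort certifies $\sum_kP_k\le2B_0$, even if $\nu$ is wrong. The accepted trial that follows acceptance $k$ has $\cO(rP_k/\epsilon^2)$ passes, so no logarithm multiplies the leading term. The trials not covered by this argument have geometrically spaced values of $r$, and they produce the second term of~\eqref{eq:main}. Finally, the bounds are summed over the levels.

We do not claim that the second term of~\eqref{eq:main} is optimal. Theorem~\ref{t:lower} concerns (M1), and we prove no lower bound for (M2).

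\section{Conclusions}
For doubly regularized NCSC problems, not knowing the smoothness, weak convexity and strong concavity constants costs only a constant factor in the leading term of the deterministic (M1) complexity. That term is $\Theta(L\sqrt{\rho/\mu}\,B_0\epsilon^{-2})$. Our contribution is theoretical: \apeg{} has nested loops and restarts, its constants are conservative, and we have not tested it numerically. We leave open whether a single-loop method can have the same guarantee.

\appendix
\section{Essential results on \meg{} and \red}\label{app:inner}
The optimality condition for $w^+$ gives $c^+\in\partial\varphi(w^+)$, so \meg{} maps states to states. It terminates whenever $T_K$ is Lipschitz, because its step sizes are then bounded away from zero.

In this appendix $K=g+\tilde f-h$, where $\tilde f$ has a Lipschitz gradient and is $\alpha$-strongly convex in $x$ and $\beta$-strongly concave in $y$ on $\dom g\times\dom h$. All residuals are $K$-residuals. The space $\mathcal X$ may have dimension zero, which covers the audit.

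The function $D(y)\triangleq\inf_{x\in\dom g}K(x,y)$ is finite on $\dom h$. It is an infimum of closed $\beta$-strongly concave functions, so it has a unique maximizer $y^*$. For a state with residual $e=(a,b)$, define
\[
\Gamma\triangleq D(y^*)-D(y),\qquad H\triangleq D(y^*)-K(x,y),\qquad\cM(S)\triangleq\Gamma+\norm e^2/\alpha .
\]
Strong convexity and concavity, together with $K(x,y^*)\ge D(y^*)$, give
\begin{equation}\label{eq:basic}
\Gamma-\frac{\norm a^2}{2\alpha}\le H\le\Gamma,\qquad\frac\beta2\norm{y-y^*}^2\le\Gamma,\qquad H+\frac\beta2\norm{y-y^*}^2\le\ip{b,y-y^*}.
\end{equation}

\begin{lemma}\label{l:eg}
Consider an accepted step of \meg, with old and new residuals $e$ and $e^+$. Put $s=e-\bar p$, $\tilde s=e^+-\bar p$, $\zeta=s-t$ and $\xi=\tilde s-t$. Then
\[
\norm{\tilde s}^2\le\norm s^2-2\eta\alpha\norm{t_x}^2-\tfrac14\norm\zeta^2-\norm\xi^2 .
\]
\end{lemma}
\begin{proof}
Let $t'=(w-w')/\eta$ and $c'=t'+\bar p-T_K(w)\in\partial\varphi(w')$. Adding three subgradient inequalities for $\varphi$ gives
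\[
\ip{c,w'-w}+\ip{c',w^+-w'}+\ip{c^+,w-w^+}\le0,
\]
that is, $\ip{c'-c^+,t}\ge\ip{c'-c,t'}$. We have $c'-c=t'-s$ and $c'-c^+=t'-\tilde s-(T_K(w)-T_K(w^+))$. Also $\ip{T_K(w)-T_K(w^+),t}\ge\eta\alpha\norm{t_x}^2$. Hence
\[
\ip{t'-\tilde s,t}\ge\ip{t'-s,t'}+\eta\alpha\norm{t_x}^2 .
\]
Expanding both inner products into squares yields
\[
\norm{\tilde s}^2\le\norm s^2-2\eta\alpha\norm{t_x}^2-\norm{t'-s}^2-\norm{t'-t}^2+\norm\xi^2 .
\]
Since $\xi=T_K(w^+)-T_K(w')$, the test in line~5 gives $\frac12\norm{t'-t}^2\ge2\norm\xi^2$. Finally, $\frac12\norm{t'-s}^2+\frac12\norm{t'-t}^2\ge\frac14\norm\zeta^2$.
\end{proof}

\begin{lemma}\label{l:meg}
If $\alpha\ge\beta$, then $\cM(\meg(K,\alpha,\beta,S))\le\vartheta\cM(S)$, where $\vartheta\triangleq10^{-5}$.
\end{lemma}
\begin{proof}
We use the potential
\[
E\triangleq2\lambda H+\tfrac12\norm s^2+\tfrac12\norm u^2,\qquad s=e-(0,p),\qquad u\triangleq p+\gamma(y-y^*).
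\]
Note that $\alpha=3\lambda$, $\lambda\beta=3\gamma^2$ and $\eta\gamma\le\eta\lambda\le1/20$.

\emph{One step.} Put $m=\eta(\lambda b^+-\gamma t_y)$. In the notation of Lemma~\ref{l:eg},
\begin{equation}\label{eq:ids}
s^+=t+\xi+(0,m),\qquad p^+=b^+-t_y-\xi_y-m,\qquad u^+=u-\eta\lambda b^+ .
\end{equation}
We have three estimates:
\begin{align*}
H^+-H&\le\eta\ip{t_x+\zeta_x,t_x}-\eta\ip{b^+,t_y},\\
\tfrac12\norm{s^+}^2-\tfrac12\norm s^2&\le-3\eta\lambda\norm{t_x}^2-\tfrac18\norm\zeta^2-\tfrac12\norm\xi^2+\ip{t_y+\xi_y,m}+\tfrac12\norm m^2,\\
\tfrac12\norm{u^+}^2-\tfrac12\norm u^2&\le-\eta\lambda\ip{u^+,b^+}\le-\eta\lambda\ip{p^+,b^+}-\eta\gamma\big(\lambda H^++\tfrac32\gamma^2\norm{y^+-y^*}^2\big).
\end{align*}
The first uses convexity of $K(\cdot,y)$ at $x$, concavity of $K(x^+,\cdot)$ at $y^+$, and $a=t_x+\zeta_x$. The second is Lemma~\ref{l:eg}. The third uses the last inequality in~\eqref{eq:basic}.

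Multiply the first estimate by $2\lambda$ and add the other two. The multiples of $\ip{b^+,t_y}$ cancel. With $N=\lambda\norm{b^+}^2+\gamma\norm{t_y}^2$, we get
\begin{align*}
E^+-E\le{}&-\eta\lambda\norm{t_x}^2-\eta N-\tfrac12\norm\xi^2-\eta\gamma\big(\lambda H^++\tfrac32\gamma^2\norm{y^+-y^*}^2\big)\\
&+\big[2\eta\lambda\ip{\zeta_x,t_x}-\tfrac18\norm\zeta^2\big]+\big[\ip{\xi_y,m+\eta\lambda b^+}+\tfrac12\norm m^2+\ip{m,\eta\lambda b^+}\big].
\end{align*}
The first bracket is at most $8\eta^2\lambda^2\norm{t_x}^2\le\frac12\eta\lambda\norm{t_x}^2$. Put $\psi=\sqrt{\eta N/20}$. Then $\norm{\eta\lambda b^+}\le\psi$ and $\norm m\le\sqrt2\psi$, so the second bracket is at most
\[
(1+\sqrt2)(\psi\norm\xi+\psi^2)\le\tfrac14\norm\xi^2+10\psi^2=\tfrac14\norm\xi^2+\tfrac12\eta N .
\]
Using $\gamma\le\lambda$ and $\eta\gamma\le1/20$, we conclude that
\begin{equation}\label{eq:diss}
\frac{E-E^+}{\eta\gamma}\ge\lambda H^++\tfrac12\norm t^2+\tfrac12\norm{b^+}^2+5\norm\xi^2+\tfrac32\gamma^2\norm{y^+-y^*}^2 .
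\end{equation}

\emph{Contraction.} Let
\[
X=\lambda H^++\tfrac16\norm{a^+}^2,\qquad Y=\norm t^2+\norm{b^+}^2+\norm\xi^2+\gamma^2\norm{y^+-y^*}^2 .
\]
By~\eqref{eq:basic}, $X\ge0$. Since $a^+=t_x+\xi_x$, the right side of~\eqref{eq:diss} is at least $X+Y/6$. By~\eqref{eq:ids},
\begin{align*}
s^+&=(t_x,(1-\eta\gamma)t_y)+\xi+(0,\eta\lambda b^+),\\
u^+&=(1-\eta\lambda)b^+-(1-\eta\gamma)t_y-\xi_y+\gamma(y^+-y^*).
\end{align*}
Thus $\norm{s^+}^2\le3Y$ and $\norm{u^+}^2\le4Y$, so $E^+\le2X+\frac72Y\le21(X+Y/6)$. This gives $(1+\eta\gamma/21)E^+\le E$. Moreover $1+\eta\gamma/21\ge\exp(\eta\gamma/22)$, because $\eta\gamma\le1/20$.

\emph{Comparison with $\cM$.} By~\eqref{eq:basic}, $\gamma^2\norm{y-y^*}^2\le\frac29\alpha\Gamma$. Initially $p=0$, so $E\le\frac79\alpha\Gamma+\frac12\norm e^2\le\alpha\cM(S)$. At every iterate,
\[
E\ge\tfrac23\alpha\Gamma+\tfrac16\norm a^2+\tfrac12\norm{s_y}^2+\tfrac12\norm u^2\ge0 .
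\]
The identity $b=s_y+u-\gamma(y-y^*)$ gives $\norm b^2\le3\norm{s_y}^2+3\norm u^2+\frac23\alpha\Gamma$, and hence $\alpha\cM\le6E$. On termination $\gamma\sum\eta\ge300$, and $6\exp(-300/22)<10^{-5}$.
\end{proof}

\begin{lemma}\label{l:reduce}
Let $\alpha,\beta>0$. If $S$ has residual $(a,b)$ and $\red(K,\alpha,\beta,S)$ has residual $(a^+,b^+)$, then
\[
\norm{a^+}^2/\alpha+\norm{b^+}^2/\beta\le10^{-3}\big(\norm a^2/\alpha+\norm b^2/\beta\big).
\]
\end{lemma}
\begin{proof}
By symmetry we may assume $\alpha\ge\beta$. Let $M=\cM(S)$. From~\eqref{eq:basic}, $H\le\norm b^2/(2\beta)$ and $\Gamma\le H+\norm a^2/(2\alpha)$. Therefore $M\le\frac32(\norm a^2/\alpha+\norm b^2/\beta)$.

The function $K_j$ in~\eqref{eq:reduce} is $\beta_j$-strongly concave. Write $D_j,\cM_j$ for the corresponding quantities. Passing from $K_j$ to $K_{j+1}$ leaves the residual of $S_{j+1}$ unchanged. Also $D_{j+1}\le D_j$, with equality at $y_{j+1}$. So $\cM_{j+1}(S_{j+1})\le\cM_j(S_{j+1})$, and Lemma~\ref{l:meg} gives
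\[
\cM_j(S_j)\le\vartheta^jM,\qquad\cM_j(S_{j+1})\le\vartheta^{j+1}M\qquad(0\le j\le J).
\]
For $1\le j\le J$, both $y_j$ and $y_{j+1}$ thus lie within $\sqrt{2\vartheta^jM/\beta_j}$ of the maximizer of $D_j$. Hence $\beta_j\norm{y_{j+1}-y_j}\le\sqrt{8\beta M}\,(4\vartheta)^{j/2}$.

The $K_J$-residual of $S_{J+1}$ has squared norm at most $\alpha\vartheta^{J+1}M\le4\vartheta\beta M$, since $\alpha<4^{J+1}\beta$. It differs from the $K$-residual by $\big(0,\sum_{i<J}3\beta_i(y_{J+1}-y_{i+1})\big)$. As $\sum_{i<j}3\beta_i\le\beta_j$, this difference has norm at most
\[
\sum_{j=1}^J\beta_j\norm{y_{j+1}-y_j}\le\sqrt{8\beta M}\,\frac{2\sqrt\vartheta}{1-2\sqrt\vartheta}\le6\sqrt{\vartheta\beta M}.
\]
So $\norm{(a^+,b^+)}^2/\beta\le64\vartheta M$. The claim follows from $\alpha\ge\beta$ and $96\vartheta\le10^{-3}$.
\end{proof}

\section{Proof of Theorem~\ref{t:search}}\label{app:search}
We first record the invariants of Algorithm~\ref{alg:apeg}.

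\begin{lemma}\label{l:inv}
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item $R(S)\le\delta$ holds after lines 6 and 15.
\item Every pass starts with $\delta\ge\min\{\epsilon/(6\sqrt r),\epsilon_y/\sqrt\nu\}$.
\item In a trial that ends in acceptance, every pass starts with $\delta\ge\epsilon/(6\sqrt r)$. At the acceptance, $P\ge R(S)^2$ and $P>\epsilon^2/(36r)$, with $r$ and $z$ as in that trial.
\item A returned state is $(\epsilon,\epsilon_y)$-stationary.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from line~6 and (P1).

The first pass of a trial has $\delta\ge\epsilon/\sqrt r$. Put $\chi=\sqrt r\norm{x-z}+2\delta$. The trial continues after a pass in only two cases. Either $\chi\le\epsilon/(2\sqrt r)$ and $\delta>\epsilon_y/\sqrt\nu$, or $\chi>\epsilon/(2\sqrt r)$ and $\delta>\sqrt P$. In the second case $3\delta>\chi$. This proves (b).

If (P1) does not fire, then $\sqrt r\norm{x^+-x}\le\delta$, while line~15 lowers $2\delta$ by $\delta$. So $\chi$ never increases within a trial, and the first case above never occurs in an accepted trial. At the acceptance, $\delta\le\sqrt P$ and $3\sqrt P\ge\chi>\epsilon/(2\sqrt r)$. This proves (c).

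For (d), we have $\norm a\le\norm{\tilde a}+2r\norm{x-z}\le2\sqrt r\chi\le\epsilon$ and $\norm b\le\sqrt\nu\delta\le\epsilon_y$.
\end{proof}

\begin{lemma}\label{l:reject}
Under Assumption~\ref{a:smooth}, a trial with $r\ge\rho$ is not rejected, for any $\nu>0$.
\end{lemma}
\begin{proof}
The smooth part of $\tilde K(x,y)=\cL(x,y)+r\norm{x-z}^2$ is $r$-strongly convex in $x$. Consider a pass that reaches (P1). Let $(\tilde a,b)$ and $(\tilde a^+,b^+)$ be the $\tilde K$-residuals of $S$ and $S^+$. Put $\hat b=b^++\nu(y^+-y)$ and $\Delta=x^+-x$. Lemma~\ref{l:reduce}, applied to the function in line~12, and Lemma~\ref{l:inv}(a) give
\begin{equation}\label{eq:small}
\norm{\tilde a^+}^2/r+\norm{\hat b}^2/\nu\le10^{-3}\delta^2,\qquad\norm{\tilde a}^2/r\le\delta^2/9 .
\end{equation}
Add the three inequalities
\begin{align*}
\tilde K(x,y^+)&\ge\tilde K(x^+,y^+)-\ip{\tilde a^+,\Delta}+\tfrac r2\norm\Delta^2,\\
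\tilde K(x^+,y^+)&\ge\tilde K(x^+,y)+\ip{b^+,y-y^+},\\
\tilde K(x^+,y)&\ge\tilde K(x,y)+\ip{\tilde a,\Delta}+\tfrac r2\norm\Delta^2 .
\end{align*}
Since (D2) did not fire, $\tilde K(x,y^+)-\tilde K(x,y)\le\delta^2/16$. Also $2\nu\ip{b^+,y-y^+}=2\ip{b^+,b^+-\hat b}\ge\norm{b^+}^2-\norm{\hat b}^2$. Therefore
\[
2r\norm\Delta^2+\frac{\norm{b^+}^2}\nu\le\frac{\delta^2}8+\frac{\norm{\hat b}^2}\nu+2\ip{\tilde a^+-\tilde a,\Delta}.
\]
By Young's inequality, the last term is at most $\frac32r\norm\Delta^2+\norm{\tilde a}^2/r+2\norm{\tilde a^+}^2/r$. Add $9\norm{\tilde a^+}^2/r$ to both sides and use~\eqref{eq:small}:
\[
R(S^+)^2+\tfrac r2\norm\Delta^2\le\big(\tfrac18+\tfrac19+\tfrac{11}{1000}\big)\delta^2\le\tfrac14\delta^2 .
\]
So (P1) does not fire.

At (P2) we have $\norm{\tilde a}\le\sqrt{rP}/3$. Strong convexity then gives
\[
\cL(z,y)=\tilde K(z,y)\ge\tilde K(x,y)-\norm{\tilde a}\norm{x-z}+\tfrac12P\ge\cL(x,y)+\tfrac76P .
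\]
Since $\frac76\ge\frac{17}{16}$, (P2) does not fire either.
\end{proof}

\paragraph{Proof of Theorem~\ref{t:search}.}
By Lemma~\ref{l:reject}, $r\le\max\{\ell,2\rho\}\le2L$ at all times. Also $\nu\le\ell\le L$. So every call of \meg{} has $\beta\le\alpha\le2L$. The quadratic terms added to $\cL$ have total curvature at most $6L$ in each block, so $T_K$ is $7L$-Lipschitz. Line~5 therefore halves $\eta$ only if $\eta>1/(14L)$. The cap in line~3 is at least $3/(40L)$, and initially $\eta\ge1/L$. Hence $\eta\ge1/(28L)$ always.

A call of \meg{} thus has $\cO(1+L/\sqrt{\alpha\beta})=\cO(L/\sqrt{\alpha\beta})$ accepted steps. In \red{} these bounds form a geometric series with ratio $1/2$. Finally, $\eta$ starts at $1/\ell$ and at most doubles once per accepted step. So the first $n$ steps involve at most $n+\log_2(28L/\ell)$ halvings. The two new gradients are those at $w'$ and $w^+$.\qed

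\section{Proof of Theorem~\ref{t:main}}\label{app:main}
The hypotheses of Theorem~\ref{t:main} are in force throughout. Recall that $r\le2L$, and note that
\begin{equation}\label{eq:slack}
\frac{\varsigma^2}{2\mu}=\min\Big\{\frac{\epsilon_y^2}{2\mu},\ \frac1{16}\cdot\frac{\epsilon^2}{72L}\Big\}.
\end{equation}

\begin{lemma}\label{l:abort}
A level with $\nu\le\mu/8$ is not aborted. Consequently, every level has $\nu>\mu/32$.
\end{lemma}
\begin{proof}
Let $\theta\ge\min\{\epsilon^2/(72L),\epsilon_y^2/\nu\}$. By~\eqref{eq:EB} and~\eqref{eq:slack}, every state with $\norm b^2\le\nu\theta$ satisfies $F(x)\le\cL(x,y)+\theta/16$. By Lemma~\ref{l:inv}(a,b), this applies with $\theta=\delta^2$ at the start of each pass, so (D2) never fires. By Lemma~\ref{l:inv}(c), it applies with $\theta=P$ at each acceptance. So $F(z)\le U$ always holds, and (D1) and (D3) never fire. The second claim follows from $\ell\ge\mu$.
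\end{proof}

Now fix any level. Let $r_k$ and $P_k$ be the values of $r$ and $P$ in its $k$th accepted trial, and let $U_k$ be the value assigned to $U$ there. Tests (P2) and (D3) give $U_1\le F(x_0)-P_1$, and $U_k\le U_{k-1}-P_k$ for $k\ge2$. Hence
\begin{equation}\label{eq:tel}
U_k\le F(x_0)-\sum_{i\le k}P_i .
\end{equation}
Call an execution of line~10 a \emph{checkpoint}.

\begin{lemma}\label{l:audit}
Suppose a checkpoint with $W\ge1/\sqrt{\ell\mu}$ occurs after $k$ acceptances and does not abort. Then $\sum_{i\le k}P_i\le2B_0$.
\end{lemma}
\begin{proof}
We may assume $k\ge1$. In~\eqref{eq:audit} we have $\beta\le\mu$. Let $y^*$ maximize $Q$, let $\Gamma=Q(y^*)-Q(v)$, and let $\hat y$ be the output of the audit. By Lemma~\ref{l:inv}(c), the dual residual of $Z$ satisfies $\norm b^2/\ell\le\norm b^2/\nu\le P_k$. So Lemma~\ref{l:meg} gives $Q(y^*)-Q(\hat y)\le\vartheta(\Gamma+P_k)$. Since (D1) did not fire,
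\[
Q(\hat y)\le\cL(z,\hat y)\le U_k=Q(v)+P_k/16 .
\]
Thus $(1-\vartheta)\Gamma\le(\frac1{16}+\vartheta)P_k$, and so $\Gamma\le P_k/15$.

Strong concavity of $Q$ gives $\frac\beta2\norm{y^*-v}^2\le\Gamma$, and hence $\cL(z,y^*)\le\cL(z,v)+2\Gamma$. By optimality, $\beta(v-y^*)\in-\nabla_yf(z,y^*)+\partial h(y^*)$. Apply~\eqref{eq:EB} at $(z,y^*)$, and use $\beta\le\mu$, \eqref{eq:slack} and $P_k>\epsilon^2/(72L)$:
\[
F(z)-\cL(z,y^*)\le\frac{\beta^2\norm{y^*-v}^2+\varsigma^2}{2\mu}\le\Gamma+\frac{P_k}{16}.
\]
Therefore $F^*\le F(z)\le U_k+3\Gamma\le U_k+P_k/5$. With~\eqref{eq:tel}, this gives $\frac45\sum_{i\le k}P_i\le B_0$.
\end{proof}

\begin{lemma}\label{l:work}
Let $\omega\triangleq1/\sqrt\ell+12\sqrt{B_0}/\epsilon$. Suppose that at some moment the acceptances made so far in the level satisfy $\sum_iP_i\le2B_0$. Then at that moment
\[
W=\cO\Big(\frac1{\sqrt\nu}\Big(\frac{\sqrt\rho\,B_0}{\epsilon^2}+\omega\Lambda\Big)\Big).
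\]
\end{lemma}
\begin{proof}
Consider any trial begun so far. Let $r$ be its weight and $\delta_0$ its initial value of $\delta$.

\emph{Initial accuracy.} Suppose exactly $k\ge1$ acceptances precede the trial. Then $r\ge r_k/2$. By Lemma~\ref{l:inv}(c), the $\cL$-residual of $Z$ satisfies $\norm a\le(\frac13+2)\sqrt{r_kP_k}$ and $\norm b^2\le\nu P_k$. The primal point of $Z$ is now the center, so $R(Z)^2\le49r_kP_k/r+P_k\le99P_k$. Also $\epsilon^2/r\le2\epsilon^2/r_k<72P_k$. Hence
\begin{equation}\label{eq:start}
\delta_0\le10\sqrt{P_k},\qquad rP_k/\epsilon^2>1/72,\qquad1/\sqrt r\le12\sqrt{B_0}/\epsilon .
\end{equation}
If no acceptance precedes the trial, then $r\ge\ell\ge\nu>\mu/32$. The $\cL$-residual of $\bar S$ has norm at most $2Ld_0$, so $\norm{\tilde a}\le6Ld_0$. Hence $\delta_0=\cO((Ld_0+\epsilon)/\sqrt\mu)$.

\emph{A bound for every trial.} In both cases $1/\sqrt r\le\omega$. By Lemma~\ref{l:inv}(b), each pass starts with $\delta\ge\epsilon_y/(9\sqrt L)$. Since $\delta$ halves between passes, the trial has $\cO(\Lambda)$ passes and adds $\cO(\Lambda/\sqrt{r\nu})$ to $W$. We use this bound for three groups of trials:
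\begin{enumerate}[label=(\roman*),nosep]
\item those up to and including the first rejected trial, or all trials if none has been rejected;
\item the later rejected trials;
\item the first accepted trial and the current trial.
\end{enumerate}
Within (i), and within (ii), the weights are distinct numbers of the form $2^j\ell$ with $j\in\mathbb Z$. So $\sum1/\sqrt r=\cO(\omega)$ over the three groups, and together they add $\cO(\omega\Lambda/\sqrt\nu)$ to $W$.

\emph{The remaining trials.} Each remaining trial is accepted and is preceded by exactly $k\ge1$ acceptances, with a different $k$ for each trial. It comes after a rejection, so $r<2\rho$ by Lemma~\ref{l:reject}. By Lemma~\ref{l:inv}(c) and~\eqref{eq:start}, its number of passes is at most
\[
1+\log_2\big(60\sqrt{rP_k}/\epsilon\big)=\cO(rP_k/\epsilon^2).
\]
It therefore adds $\cO(\sqrt\rho\,P_k/(\epsilon^2\sqrt\nu))$ to $W$. Summing over $k$ completes the proof.
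\end{proof}

\paragraph{Proof of Theorem~\ref{t:main}.}
Fix a level. By Lemmas~\ref{l:audit} and~\ref{l:work}, there is an absolute constant $C$ such that every checkpoint that does not abort has
\[
W\le W^*_\nu\triangleq\frac1{\sqrt{\ell\mu}}+\frac C{\sqrt\nu}\Big(\frac{\sqrt\rho\,B_0}{\epsilon^2}+\omega\Lambda\Big).
\]
The first pass contains a checkpoint, which does not abort because $U=\infty$. Every later pass starts with $W\le2W'\le2W^*_\nu$. Between consecutive passes $r$ at most halves, so the increment in line~8 is at most $\sqrt2$ times the previous increment, and hence at most $\sqrt2W$. Thus $W\le5W^*_\nu$ throughout the level. Each increment is at least $1/(\sqrt2L)$, so the level has finitely many passes.

By Theorem~\ref{t:search}, the calls of \red{} in the level take $\cO(LW^*_\nu)$ accepted steps in total. An audit takes $\cO(LW)$ steps, and $W$ at least doubles between audits. So the audits also take $\cO(LW^*_\nu)$ steps in total.

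By Lemma~\ref{l:abort}, there are $\cO(\log(2\kappa))=\cO(\Lambda)$ levels, and $\sum1/\sqrt\nu=\cO(1/\sqrt\mu)$ over them. The last level is finite and is not aborted, so it returns a state. That state is $(\epsilon,\epsilon_y)$-stationary by Lemma~\ref{l:inv}(d). Summing $LW^*_\nu$ over the levels bounds the number of accepted steps by~\eqref{eq:main}.

By Theorem~\ref{t:search}, backtracking adds a constant factor and $\cO(\log(2\kappa))$ further calls. Each pass needs $\cO(1)$ values of $\cL$. Finally, each block of every evaluation point is a block of $w_0$ or the output of a proximal map, so the point lies in $\dom g\times\dom h$.\qed

\section{Proof of Theorem~\ref{t:lower}}\label{app:lower}
We use the following published result.

\begin{lemma}[{\cite[Lemmas 2 and 3]{cdhs21}}]\label{l:chain}
Let $\Upsilon(s)=120\int_1^s\frac{t^2(t-1)}{1+t^2}\,dt$. Then $\Upsilon\ge0$, $\Upsilon(0)\le10$ and $\Upsilon'(0)=0$. For $\theta\in(0,1]$ and an integer $n\ge1$, define on $\mathbb R^{n+1}$
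\[
\phi(u)=\frac{\sqrt\theta}2(u_1-1)^2+\frac12\sum_{i=1}^n(u_{i+1}-u_i)^2+\theta\sum_{i=1}^n\Upsilon(u_i).
\]
If $u_n=u_{n+1}=0$, then $\norm{\nabla\phi(u)}\ge\theta^{3/4}/4$.
\end{lemma}

We also have $\Upsilon''(t)=120\big(1-\frac{1+2t-t^2}{(1+t^2)^2}\big)$. The fraction lies in $[-\frac12,2]$, so $|\Upsilon''|\le180$. Write
\[
\phi(u)=\tfrac12\norm{Au-c}^2+\theta\Psi(u),\qquad\Psi(u)=\sum_{i\le n}\Upsilon(u_i),
\]
where $(Au)_1=\theta^{1/4}u_1$, $(Au)_{i+1}=u_{i+1}-u_i$ and $c=(\theta^{1/4},0,\dots,0)$. The matrix $A$ is lower bidiagonal, and $\norm A\le2$.

\emph{The instance.} Set
\[
\Xi=\frac{L^2}{16\mu},\qquad\theta=\frac\rho{180\,\Xi}\le1,\qquad\sigma=\frac{8\epsilon}{\Xi\theta^{3/4}},\qquad n=\Big\lfloor\frac{\Xi\sqrt\theta B}{1280\,\epsilon^2}\Big\rfloor .
\]
Since $\Xi\sqrt\theta\ge L\sqrt{\rho/\mu}/54\ge\rho/54$, the condition on $\epsilon$ gives $n\ge1$ and $n\ge10^{-6}L\sqrt{\rho/\mu}\,B\epsilon^{-2}$. For $(2n+2)\times(n+1)$ matrices $V,V'$ with orthonormal columns $v_i,v_i'$, define
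\[
f(x,y)=\Xi\sigma^2\theta\,\Psi(V^\top x/\sigma)+\frac L4\ip{V'^\top y,\ AV^\top x-\sigma c}-\frac\mu2\norm y^2 .
\]
The $xx$ block of the Hessian has norm at most $180\,\Xi\theta=\rho\le L/2$. The $yy$ block is $-\mu I$ with $\mu\le L/2$. The off-diagonal block has norm at most $L/2$. So Assumption~\ref{a:smooth} holds, and $f$ is $\mu$-strongly concave in $y$.

Maximizing over $y$ gives $\Phi(x)=\Xi\sigma^2\phi(V^\top x/\sigma)\ge0$. Therefore
\[
B_0\le\Xi\sigma^2\Big(\frac{\sqrt\theta}2+10\theta n\Big)=\frac{5760\,\epsilon^2}\rho+\frac{640\,\epsilon^2n}{\Xi\sqrt\theta}\le B .
\]
Also $\norm{\nabla f(0)}=L\sigma\theta^{1/4}/4\le108\,\epsilon\sqrt{\mu/\rho}\le\sqrt{LB}$.

\emph{Choice of $V$ and $V'$.} We use the usual resisting oracle. When the algorithm issues query $(x^j,y^j)$ with $j\le n$, choose a unit vector $v_j$ orthogonal to $v_1,\dots,v_{j-1}$ and to $x^1,\dots,x^j$. Choose $v_j'$ in the same way from the dual queries. After query $n$, choose $v_{n+1}$ and $v'_{n+1}$ orthogonal to all earlier columns and queries in their respective blocks. The dimension $2n+2$ permits these choices.

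The vectors $V^\top x^j$ and $V'^\top y^j$ are then supported on their first $j-1$ coordinates. Since $A$ is bidiagonal and $\Upsilon'(0)=0$, the value and gradient of $f$ at query $j$ depend only on the first $j$ columns of $V$ and $V'$. So each answer can be given when it is requested, and it agrees with the final function.

For $j\le n$, the last two coordinates of $V^\top x^j$ vanish. Lemma~\ref{l:chain} gives $\norm{\nabla\Phi(x^j)}\ge\Xi\sigma\theta^{3/4}/4=2\epsilon>\epsilon$.\qed

\end{document}
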